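\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sHom}{{\mathcal Hom}}
\newcommand{\sEnd}{{\mathcal End}}
\newcommand{\length}{{\rm length}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof: }}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}
\newcommand{\case}[1]{\par\smallskip\noindent{\bf Case #1:}}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark #1:}}
\newcommand{\done}{\hfill$\Box$}

\title{Extending line subbundles of rank two bundles from a general curve
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
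Let $E$ be a semistable bundle of rank two on a smooth projective surface
$X$ with a very ample divisor $H$, in any characteristic. We find a constant
$\kappa$, depending only on $(X,H)$, such that on a general curve
$C\in|mH|$, $m\geq\kappa$, every line subbundle of $E|_C$ of Segre degree at
most $m^2/\kappa$ comes from a subsheaf of $E$ of controlled degree.
Consequently the Segre invariants satisfy
$m\,s(E)-2s(E)^2\leq s(E|_C)\leq m\,s(E)$ if also $m\geq\kappa\,s(E)$, and a
stable bundle satisfies the sharp bound $s(E|_C)\geq m-2$. The proof uses an
Enriques--Severi--Zariski lemma which is independent of $c_2(E)$.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field,
$H$ a very ample divisor, and $E$ a semistable bundle of rank two with
discriminant $\Delta(E)=c_1(E)^2-4c_2(E)$. The Segre invariant $s(E)$ is the
minimum of $(c_1(E)-2L).H$ over all invertible subsheaves $L\subset E$. It is
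non negative for semistable and positive for stable bundles. We compare it
with the Segre invariant of $E|_C$ for a general curve $C\in|mH|$, by
estimates in which $\Delta(E)$ does not appear.

Restriction theorems describe the sign of $s(E|_C)$. By Mehta and Ramanathan
\cite{MR} it is non negative for $m\gg0$. In characteristic zero, Flenner
\cite{Fle} gave a bound for $m$ which is independent of $\Delta(E)$. In
arbitrary characteristic, Hein \cite[Theorem 2.1]{Hei} proved that $m=1$
works if $\Delta(E)\geq0$, and otherwise every power of two with
$m\geq\sqrt{-\Delta(E)/H^2}+1$. Langer \cite{La1,La2} treated higher rank,
again with bounds involving the discriminant. The same dependence occurs in
the theorems on stability of Bogomolov \cite{Bog} and Feyzbakhsh \cite{Fey}.
Balaji and Koll\'ar \cite{BK} avoid it, but assume that $E$ is already
semistable on a general member of $|H|$.

Our main result, theorem \ref{main}(3), describes all line subbundles of
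$E|_C$ in a range which grows like $m^2$: they are induced by subsheaves of
$E$. This order of growth is the best possible. We deduce in corollary
\ref{segre} that $s(E|_C)$ has the order of magnitude $m\cdot\min\{m,s(E)\}$,
uniformly in $E$, and that it differs from $m\,s(E)$ by at most $2s(E)^2$
once $m$ exceeds a fixed multiple of $s(E)$.

The first two parts of theorem \ref{main} prepare the third. They say that
$E|_C$ is semistable for $m\geq2$, and that its sections extend to $X$ for
$m$ beyond a bound linear in $c_1(E).H$. We obtain neither the best constant
in front of $m^2$ nor a version of part (3) in higher rank.

Several tools are borrowed. Differentiation with respect to the curve is the
method of Grauert--M\"ulich and Flenner (see \cite{HL}), and for cohomology
classes it resembles Strano's lemma \cite{Str}. The curves $p^eC$ come from
Langer \cite{La2}, and the elementary transformation in step 2 from
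Bogomolov. Unions of hyperplane sections are used in \cite{BK}. For a trivial
bundle, part (3) concerns the extension of pencils, which Serrano \cite{Ser}
studied over the complex numbers.

\section{Preliminaries}

The ground field $k$ has characteristic $p\geq0$. The letter $q$ denotes a
power of $p$, with $q=1$ if $p=0$. We put $\bar p=\max\{p,1\}$ and
$[c]_+=\max\{c,0\}$, and write $G(j)=G\otimes\Oc_X(jH)$. We fix $i_0\geq1$
such that $H^1(\Oc_X(-i))=0$ for all $i\geq i_0$.

The Segre degree of an invertible subsheaf $L\subset E$ is
$s(L)=(c_1(E)-2L).H$. For a line subbundle $F\subset E|_C$ on a smooth curve
it is $s(F)=\deg E|_C-2\deg F$. The minimum $s(E|_C)$ of these numbers is
lower semicontinuous in $C$, and is at most the genus of $C$ \cite{Nag}. If
$L$ is saturated, the zero scheme $Z(L)$ of $L\to E$ is finite. For
$C\in|mH|$ the saturation $F$ of $L|_C$ is said to be {\em induced} by $L$,
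and
\begin{equation}\label{ind}
s(F)=m\,s(L)-2\,\length(Z(L)\cap C).
\end{equation}

We use two facts about surfaces.
\begin{enumerate}
\item[(F1)] A rank two bundle whose discriminant exceeds a certain constant
depending on $(X,H)$ is not semistable \cite[Corollary 2.7]{Hei}.
\item[(F2)] Let $W$ and $\Gamma$ be effective divisors without common
component, and $w=W.H$. Then some member of $|wH|$ contains $W$ and no
component of $\Gamma$, namely $\psi^*\psi_*W$ for a general projection
$\psi:X\to\PP^2$. In particular $W.\Gamma\leq w\,(\Gamma.H)$.
\end{enumerate}

Let $\Lambda\subset H^0(\Oc_X(1))$ be either the whole space or a general net
$\langle x_0,x_1,x_2\rangle$. Let $v_1,\dots,v_N$ be a basis of the image of
$S^m\Lambda$ in $H^0(\Oc_X(m))$; for the net we take the monomials. Put
$K=k(t_1,\dots,t_N)$ and $\partial_\alpha=\partial/\partial t_\alpha$, and
define
$$f_q=\sum t_\alpha v_\alpha^q,\qquad C_q=\{f_q=0\}\subset X_K,\qquad
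M_q=\ker\Big(\Oc_X^N\xrightarrow{(v_\alpha^q)}\Oc_X(qm)\Big).$$
The bundle $M_1(1)$ is globally generated, because the monomials of degree
$m$ have linear syzygies. Hence so is its Frobenius pullback $M_q(q)$. We
record three properties.
\begin{enumerate}
\item[(P1)] $C_q$ is the generic fiber of the map from the total space of
$M_q$ to ${\mathbb A}^N$. So it is regular and integral, and every line bundle on
it comes from $X$. If $I$ is a bundle on $C_q$ with $\det I=P|_{C_q}$, we put
$\deg_HI=P.H$. This is the usual degree divided by $qm$.
\item[(P2)] The substitution $t_\alpha\mapsto t_\alpha^p$ turns $C_{pq}$ into
$pC_q$. Hence there is a finite flat $X$-morphism $C_1\to C_q$, and pullback
along it preserves $\deg_H$. Moreover, a $k$-automorphism of $\bar K$
identifies $C_q\otimes\bar K$ with $qC$, where $C=C_1\otimes\bar K$ is the
{\em geometric generic curve}.
\item[(P3)] For a bundle $G$ on $C_q$, the classes in $H^1(G(-qm))$ killed by
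all $v_\alpha^q$ form the cokernel of $\Hom(\Oc^N,G)\to\Hom(M_q,G)$. We call
$G$ {\em tame} if this cokernel is zero.
\end{enumerate}

For the net we have the finite flat maps
$\pi_q=(x_0^q:x_1^q:x_2^q):X\to\PP^2$. Then $C_q$ is the preimage under
$\pi_q$ of the generic plane curve $\bar C$ of degree $m$. Also
$M_q=\pi_q^*M$, where $M=\ker(S_m\otimes\Oc_{\PP^2}\to\Oc_{\PP^2}(m))$ and
$S_m$ is the space of ternary forms of degree $m$.

The geometric generic curve is smooth for both choices of $\Lambda$. For the
net, note that $\pi_1$ is generically \'etale and that a general line has a
smooth irreducible preimage. So the preimage of $m$ general lines is smooth
along the ramification locus, and this is an open condition.

\section{Rank two bundles on a general curve}
\subsection{The extension theorem}

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface over an algebraically closed field,
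and $H$ a very ample divisor. There is a constant $\kappa=\kappa(X,H)\geq8$
such that, for every semistable bundle $E$ of rank two and a general curve
$C\in|mH|$, the following holds.
\begin{enumerate}
\item[(1)] If $m\geq2$, then $E|_C$ is semistable.
\item[(2)] If $m\geq3[c_1(E).H]_++6H^2+i_0$, then $H^0(E)\to H^0(E|_C)$ is
bijective.
\item[(3)] If $m\geq\kappa$, then every line subbundle $F\subset E|_C$ with
$s(F)\leq m^2/\kappa$ is induced by a unique saturated invertible subsheaf
$L\subset E$ with $s(L)\leq2s(F)/m$. It satisfies
$$m\,s(L)-2s(L)^2\ \leq\ s(F)\ \leq\ m\,s(L).$$
\end{enumerate}
\end{theorem}

\pf The argument has four parts.
\begin{itemize}
\item We give a criterion for extending a subbundle to multiples of the
curve, and prove (1) (steps 1--4).
\item We extend sections from $qC$ to $X$, for bundles of any rank, and prove
(2) (steps 5--7).
\item We bound the contact of $Z(L)$ with the generic curve (steps 8--10).
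\item If $F$ cannot be thickened indefinitely, we construct a nilpotent
twisted endomorphism of $E$. Its kernel is the sheaf $L$ of (3)
(steps 11--13).
\end{itemize}

\step{1} {\bf (Thickening lemma)} {\em Let $K'/K$ be separable algebraic, $F$
a line subbundle of $E$ on $C_q\otimes K'$, and $B=\sHom(F,E/F)$. Assume that
$H^0(B)=0$ and $\Hom(M_q,B)=0$. Then $F$ extends to a line subbundle on
$pC_q\otimes K'$, and on all multiples of the curve if $p=0$.}

\smallskip
Both vanishings pass to the sheaves $B(-i)$, $i\geq0$, which embed in $B$.
Write $f=f_q$. Suppose that $F$ has been extended to $nC_q$, with $n$
invertible in $k$. Choose local sections $\sigma_i$ of $E$ generating this
extension, so that $\sigma_j=u_{ij}\sigma_i+f^n\tau_{ij}$. The maps
$\sigma_j\mapsto\tau_{ij}$ define a class $\eta\in H^1(B(-nqm))$, the
obstruction to extending $F$ to $(n+1)C_q$. The derivations
$\partial_\alpha$ extend to $K'$, and
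$$\partial_\alpha\sigma_j\equiv u_{ij}\,\partial_\alpha\sigma_i
+nf^{n-1}v_\alpha^q\,\tau_{ij}\pmod{\sigma_i,\ f^n}.$$
Thus the local homomorphisms $F\to E/F$,
$\sigma_i\mapsto\partial_\alpha\sigma_i$, glue on $(n-1)C_q$. They vanish
there, since no $B(-i)$ has sections. Dividing them by $f^{n-1}$ exhibits
$nv_\alpha^q\eta$ as a coboundary. As $\Hom(M_q,B(-(n-1)qm))=0$, (P3) gives
$\eta=0$.

\step{2} {\em Let $C\in|mH|$ be a smooth curve over $\bar K$. If a line
subbundle $F\subset E|_C$ with $s(F)<2m^2H^2$ extends to $nC$ for arbitrarily
large $n$, then $F=L|_C$ for a saturated invertible
$L\subset E_{\bar K}$.}

\smallskip
Let $E'$ be the kernel of the map from $E$ onto the quotient line bundle on
$nC$. Then
$$\Delta(E')=\Delta(E)+n^2C^2-2n\,s(F).$$
For $n\gg0$, (F1) gives a saturated invertible $L\subset E'$ such that
$D=2L-c_1(E')$ has $D.H>0$. Since $D^2\geq\Delta(E')$, the Hodge index
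theorem yields
$$nC^2-m\,s(L)=D.C\geq\sqrt{C^2\,\Delta(E')}=nC^2-s(F)+O(1/n).$$
So $m\,s(L)\leq s(F)$ for $n\gg0$. The map $L\to E$ does not vanish on $C$,
for otherwise $L(C)$ would destabilize $E$. Hence $L|_C\to F$ is non zero,
and it is an isomorphism by degrees. Finally, $L$ is saturated because $C$
is ample.

\step{3} In steps 3--7, $\Lambda$ is the net. {\em If $m\geq2$ and $B$ is a
line bundle on $C_q$ with $\deg_HB<0$, then $\Hom(M_q,B)=0$.}

\smallskip
Extend $B$ to $X$ and put $\Bc=\pi_{q*}B$. The preimage of a general line
$\ell$ is $q$ times a smooth hyperplane section, and on it $B$ is filtered by
line bundles of negative degree. Thus $H^0(\Bc|_\ell)=0$.

By semicontinuity it suffices to show that every map $\theta:M\to\Bc$ on a
union of $m$ general lines is zero. On each of these lines there is an exact
sequence
$$0\to\ell S_{m-1}\otimes\Oc_\ell\to M|_\ell\to\Oc_\ell(-1)^m\to0,$$
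and $\theta$ kills the trivial subbundle. At the point $x$ where $\ell$ meets
a second line $\ell'$, the fiber of $M$ is $\ell S_{m-1}+\ell'S_{m-1}$. So
$\theta$ vanishes at $x$. Hence $\theta|_\ell$ comes from a map
$\Oc_\ell(-1)^m\to\Bc|_\ell(-x)$, and is zero.

\step{4} We prove (1). Suppose that $s(F)<0$ for a line subbundle $F$ on the
geometric generic curve $C$, and that $F$ extends to $qC=C_q\otimes\bar K$.
The subbundle $F$ is the only destabilizing one. Since $B=\sHom(F,E/F)$ is
negative on $C$, the extension is unique as well, and $H^0(qC,B)=0$.

So the extension is a Galois invariant point at which the Quot scheme of
$E|_{C_q}$ is \'etale over $K$. It is therefore defined over $K$, and steps 3
and 1 apply. By induction $F$ extends to all multiples of $C$. Step 2 now
gives $s(L)<0$, which is impossible. Hence $E|_C$ is semistable, and (1)
follows by semicontinuity.

\step{5} {\em The line bundle $\Oc_{C_q}(j)$ is tame for
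$j\leq q(m-2)-i_0$.}

\smallskip
Put $\Bc=\pi_{q*}\Oc_X(j)$ and $\Ac=\Bc^\vee(m-3)$. The groups
$H^1(\Bc(-m))$, $H^1(\Bc(1-m))$ and $H^0(\Bc(2-m))$ vanish. By the first
vanishing,
$$H^1(\bar C,\Bc(-m))\subset H^2(\PP^2_K,\Bc(-2m))=H^0(\PP^2_K,\Ac(m))^\vee.$$
A class killed by $S_m$ is a functional vanishing on $S_m\cdot H^0(\Ac)$. By
the other two vanishings $\Ac$ is $0$-regular. Hence
$S_m\cdot H^0(\Ac)=H^0(\Ac(m))$ \cite[Lecture 14]{Mum}, and the class is zero.

\step{6} {\em Let $G$ be a bundle of rank $r$ on $C_q$ all of whose
subsheaves have $\deg_H\leq c$, where $c\geq0$. Then $G$ is tame if}
\begin{equation}\label{big}
qm\geq(r+1)(c+rqH^2)+i_0.
\end{equation}

Let $\varphi:M_q\to G$ have image $I$ of rank $\rho\geq1$. Then $I(q)$ and
$A=\det(I(q))$ are globally generated, and $a=\deg_HA$ satisfies
$0\leq a\leq c+rqH^2$.

The curve $C_q$ is also the preimage under $\pi_1$ of a plane curve. Since
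$A$ comes from $X$, its norm along $\pi_1$ is $\Oc(a)$. For a non zero
section $u$ of $A$, the quotient ${\rm Nm}(u)/u$ is a regular section of
$A^{-1}(a)$. It is non zero at a point $x$ if $u$ has no zero on the fiber
through $x$. Hence $A^{-1}(a)$ is globally generated, and so is
$$I^\vee(a-q)=\textstyle\bigwedge^{\rho-1}(I(q))\otimes A^{-1}(a).$$
On a curve, $\rho+1$ general sections generate this bundle. They give an
exact sequence
$$0\to I\to\Oc(a-q)^{\rho+1}\to P\to0,$$
where $P$ is a line bundle with $\deg_HP\leq((\rho+1)a-q)H^2<qmH^2$. By step
5, $\varphi$ extends to a map $\Oc^N\to\Oc(a-q)^{\rho+1}$. The composite with
the projection to $P$ factors through $\Oc(qm)$, so it is zero. Thus the
extension takes values in $I$.

\step{7} {\bf (Extension of sections)} {\em Let $G$ be a bundle of rank $r$
on $X$ such that all subsheaves of $G|_{C_1}$ have $\deg_H\leq c$, where
$c\geq0$. If (\ref{big}) holds, then $H^0(X,G)\to H^0(qC,G)$ is surjective
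for general $C\in|mH|$.}

\smallskip
For $C=\{f=0\}$, surjectivity means that $f^q:H^1(G(-qm))\to H^1(G)$ is
injective. This condition is open, so it suffices to treat $C_q$. By (P2) and
step 6, all $G(-i)|_{C_q}$ with $i\geq0$ are tame.

We show by induction on $n$, for $n<p$ or for all $n$ if $p=0$, that every
section of $G$ on $nC_q$ extends to $(n+1)C_q$. Take local lifts $\sigma_i$
with $\sigma_j-\sigma_i=f_q^n\xi_{ij}$. The obstruction is the class
$\xi\in H^1(C_q,G(-nqm))$, and
$$\partial_\alpha\sigma_j-\partial_\alpha\sigma_i\equiv
nf_q^{n-1}v_\alpha^q\,\xi_{ij}\pmod{f_q^n}.$$
For $n=1$ this says $v_\alpha^q\xi=0$. For $n>1$ it says that
$nv_\alpha^q\xi$ is the obstruction of a section on $(n-1)C_q$, which is zero
by induction. Tameness gives $\xi=0$.

Sections on a sufficiently high multiple of the curve extend to $X_K$, since
$H^1(G(-i))=0$ for $i\gg0$. This settles the case $p=0$. For $p>0$ we have
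shown, in view of (P2), that the assertion for $pq$ implies the assertion for
$q$. Inequality (\ref{big}) persists when $q$ grows, so descending induction
on $q$ completes the proof.

Let $G$ now be semistable of rank two. By step 4 we may take
$c=[c_1(G).H]_+$, and we obtain
\begin{equation}\label{esz}
H^0(X,G)\cong H^0(qC,G)\quad\mbox{if }\ qm\geq3[c_1(G).H]_++6qH^2+i_0.
\end{equation}
Here injectivity holds because $G(-qm)$ has negative slope. The case $q=1$
is (2).

\step{8} We now fix the constants. Put
$$\eps=\frac{1}{1000\,\bar p\,(H^2)^2}.$$
Choose $\kappa\geq H^2/\eps^2+2i_0$ such that
$S^mH^0(\Oc_X(1))\to H^0(\Oc_X(m))$ is surjective for $m\geq\kappa$. From
here on $m\geq\kappa$, $\Lambda=H^0(\Oc_X(1))$, and $C=\{f=0\}$ is the
geometric generic curve of $|mH|$. Step 7 applies to this curve for all
bundles defined over $k$.

\smallskip
{\bf (Contact lemma)} {\em Let $L\subset E_{\bar K}$ be saturated and
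invertible, and $b=s(L)$. Let $n\geq1$, with $n=1$ if $p=0$. Then}
\begin{equation}\label{con1}
\length(Z(L)\cap nC)\leq13\,\bar p\,H^2\,b^2+nb,
\end{equation}
\begin{equation}\label{con2}
\length(Z(L)\cap C)\leq b^2\qquad\mbox{if }m\geq12H^2\,b.
\end{equation}

If $L$ is defined over $k$, then $C$ misses $Z(L)$. Otherwise $L$ is the
geometric generic member of a non constant family $(L_t)$ of saturated
invertible subsheaves, parametrized by an irreducible $k$-variety $T$. Let
$G\subset E$ be the double dual of $\sum_{t\in T(k)}L_t$. This is a rank two
bundle over $k$, and $L\subset G_{\bar K}$. Let $\Gamma=\sum\mu_i\Gamma_i$ be
the divisor of $\det G\to\det E$, and put $\delta_i=\Gamma_i.H$.

For $t\in T(k)$ the map $L\otimes L_t\to\det G$ vanishes on a divisor $W_t$
of degree
$$w=b-\sum\mu_i\delta_i.$$
Outside a finite set, $L$ is a subbundle of $G$ and the $L_t$ generate $G$.
So any given curve is a component of $W_t$ only for special $t$. Choose
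$W=W_t$ and $W'=W_{t'}$ having no component in common with each other or with
$\Gamma$.

The zero scheme $Z'$ of $L\to G$ lies in $W\cap W'$, and so has length at
most $w^2$ by (F2). By Cramer's rule the ideal of $Z(L)$ contains the product
of the ideals of $\Gamma$ and $Z'$. For $Y=Z(L)\cap nC$ we get
\begin{equation}\label{len}
\length(Y)\leq w^2+\sum\mu_i\,\length(Y\cap\Gamma_i).
\end{equation}

\step{9} Fix $i$ and work on the normalization of $\Gamma_i$. Let $\bar L$ be
the saturation of $L$ in $G$ on this curve. The length of $\bar L/L$ is at
most $W.\Gamma_i\leq w\delta_i$.

The curve $C$ meets $\Gamma_i$ transversally in $m\delta_i$ points, none of
them defined over $k$. Near these points $G|_{\Gamma_i}\to E|_{\Gamma_i}$ has
constant rank one, so its kernel is a line subbundle $R$. For
$x\in C\cap\Gamma_i$ let $a_x$ be the minimum of $n$ and the order of contact
of $\bar L$ and $R$ at $x$. Then
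\begin{equation}\label{leni}
\length(Y\cap\Gamma_i)\leq w\delta_i+\sum_xa_x.
\end{equation}

The group ${\rm Aut}(\bar K/K)$ acts on $C\cap\Gamma_i$ as the full symmetric
group, by the argument of \cite{Har}. Indeed, $|mH|$ separates subschemes of
length four. So the action is doubly transitive, and some member of $|mH|$ is
transversal to $\Gamma_i$ except for one simple tangency. The incidence
variety is smooth at this tangency, so the two points merging there are
conjugate over the henselization of the base. This gives a transposition in
every characteristic.

\step{10} We estimate $\sum a_x$.

\case{1} $a_x\neq a_y$ for two points $x,y$.

Let $\gamma\in{\rm Aut}(\bar K/K)$ exchange $x$ and $y$ and fix the other
points. Then $\bar L^\gamma\neq\bar L$, so
$\bar L\otimes\bar L^\gamma\to\det G$ is non zero. It has at most
$W.\Gamma_i\leq w\delta_i$ zeros. At each point $z$ of $C\cap\Gamma_i$ it
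vanishes to order at least $\min\{a_z,a_{\gamma z}\}$. Therefore
$\sum a_z\leq w\delta_i+n$.

\case{2} All $a_x$ are equal to some $a\geq1$.

Let $q$ be the largest power of $p$ with $q\leq a$, so that $a\leq\bar pq$.
We have $L^{-1}\cong L_t\otimes(\det G)^{-1}\otimes\Oc(W)$. By (F2) there is
an effective divisor in $|wH-W|$ not containing $\Gamma_i$. Multiplying
$L\to E$ by its equation gives a section $\sigma$, over $\bar K$, of the
$k$-bundle
$$E_1=E\otimes L_t\otimes(\det G)^{-1}\otimes\Oc(wH),\qquad
c_1(E_1).H=b+2w(H^2-1)\leq2H^2\,b.$$
This section vanishes on $\Gamma_i\cap qC$ but not on $\Gamma_i$. Thus
$\sigma|_{qC}=h\sigma'$, where $h$ is the equation of $\Gamma_i$ and
$\sigma'\in H^0(qC,E_1(-\Gamma_i))$.

Suppose that $qm\geq12H^2\,b$. Since also $m\geq12H^2+2i_0$, (\ref{esz})
applies to $E_1(-\Gamma_i)$ and to $E_1$. Then $\sigma'$ extends to the
surface and $\sigma=h\sigma'$ holds there, a contradiction. Hence
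$qm<12H^2\,b$, and
$$\sum a_x=am\delta_i\leq12\,\bar p\,H^2\,b\,\delta_i.$$

\smallskip
We insert these bounds in (\ref{leni}) and (\ref{len}), and use
$\sum\mu_i\leq\sum\mu_i\delta_i=b-w$. This gives
$$\length(Y)\leq w^2+2w(b-w)+n(b-w)+12\,\bar p\,H^2\,b(b-w),$$
which implies (\ref{con1}). If $m\geq12H^2\,b$, case 2 does not occur and the
last term can be dropped. For $n=1$ the remaining sum is at most $b^2$. This
proves the contact lemma.

\step{11} Let $F\subset E|_C$ be a line subbundle with
$s=s(F)\leq m^2/\kappa$. By (1) and the choice of $\kappa$ we have
$$0\leq s\leq\eps^2m^2,\qquad mH^2\leq\eps^2m^2.$$
If $F$ extends to all multiples of $C$, step 2 provides the required $L$.
Otherwise let $q$ be the largest power of $p$ such that $F$ extends to $qC$.
Choose an extension $F_q$, with quotient $Q_q$, and put $B=\sHom(F_q,Q_q)$.

We claim that $H^0(qC,B(q))\neq0$. If not, then $H^0(B)=0$, and
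$\Hom(M_q,B)=0$ because $M_q(q)$ is globally generated. By the first
vanishing, $F_q$, viewed on $C_q\otimes\bar K$, is an \'etale point of the
Quot scheme. So it is defined over a separable extension of $K$, and step 1
thickens it further. This is a contradiction.

Write a non zero section of $B(q)$ as $f^iu$, where $0\leq i<q$ and $u$ is a
section of $B(q-im)$ on $(q-i)C$ which is non zero on $C$. The degree
$e=s+(q-im)mH^2$ of this line bundle on $C$ is non negative. So
$im\leq2\eps^2qm$, and the zero scheme of $u$ has length
$(q-i)e\leq2\eps^2q^2m^2$.

For $j_0=\lfloor2\eps qm\rfloor$ we have
$h^0(\Oc_X(j_0))\geq\binom{j_0+2}{2}>2\eps^2q^2m^2$. Hence some non zero
section $\phi$ of $\Oc(j_0)$ on $X_{\bar K}$ vanishes on this zero scheme. It
is non zero on $(q-i)C$, as $j_0<(q-i)m$. Thus $f^i\phi/u$ is a non zero
section of $B^{-1}(j)$ on $qC$, where
$$0\leq j=j_0-q+2im\leq3\eps qm.$$
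It defines a non zero map with square zero,
$$\nu:\ E|_{qC}\to Q_q\to F_q(j)\to E(j)|_{qC}.$$

\step{12} We extend $\nu$ to the surface. On the geometric generic curve
defined by the net, the Segre invariant of $E$ is some $s'$ with
$0\leq s'\leq s$, by step 4 and semicontinuity. There $\sEnd(E)$ is filtered
by line bundles of degrees $-s',0,0,s'$. So in step 7 we may take
$G=\sEnd(E)(j)$, $r=4$ and
$$c=s/m+4jH^2\leq13\eps qmH^2.$$
Inequality (\ref{big}) holds, because $65\eps H^2\leq1/2$ and
$m\geq40H^2+2i_0$. We obtain $\nu:E\to E(j)$ on $X_{\bar K}$.

Its square factors through $E(2j-qm)$, and so is zero by semistability.
Therefore $L=\ker\nu$ is saturated and invertible, and $\nu$ embeds $E/L$ in
$L(j)$. This gives
$$b=s(L)\leq jH^2\leq3\eps qmH^2.$$
Write $\nu=f^l\nu_0$ with $\nu_0$ non zero on $C$. Semistability gives
$lm\leq j$. Hence $n=q-l$ is at least $q/2$, and $n=1$ if $p=0$.

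On $nC$ the image of $\nu_0$ lies in a twist of $F_q$. At the generic point
of $C$, this image is the same twist of $L$. So $L\to Q_q|_{nC}$ vanishes
generically, and hence everywhere. Thus $L|_{nC}$ maps into the line bundle
$F_q|_{nC}$. It follows that $L$ induces $F$, and that $Z(L)\cap nC$ is a
Cartier divisor on $nC$. Its length is $nz$, where $z=\length(Z(L)\cap C)$.

\step{13} The bound for $b$ still involves $q$, over which we have no
control. The contact lemma removes it. Since $b/n\leq6\eps mH^2$, inequality
(\ref{con1}) gives
$$z\leq\big(78\,\bar p\,(H^2)^2\,\eps\,m+1\big)\,b\leq mb/4.$$
By (\ref{ind}) we get $s=mb-2z\geq mb/2$, that is, $b\leq2s/m$. In particular
$b\leq2\eps^2m$, so (\ref{con2}) applies and gives $z\leq b^2$. These are the
inequalities in (3).

If $L'$ also induces $F$ and has $s(L')\leq2s/m$, then
$L\otimes L'\to\det E$ vanishes on $C$. It is a section of a line bundle of
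degree less than $mH^2$, so it is zero and $L=L'$.

It remains to pass from the generic to a general curve. The subbundles $F$ in
question, on smooth curves where $E$ is semistable, form a bounded family. So
do the saturated $L$ with $s(L)\leq2m/\kappa$, by Grothendieck's lemma (see
\cite{HL}). Hence the curves for which (3) fails form a constructible set. We
have shown that it does not contain the generic point of $|mH|$.
\done

\rem{1} The order $m^2$ in (3) cannot be improved. On $\PP^2$ let $E$ be the
kernel of $(x_0^d,x_1^d,x_2^d):\Oc^3\to\Oc(d)$. The syzygies of least degree
are the Koszul ones, so $s(E)=d$. By Nagata's bound, $E|_C$ has a subbundle
$F$ with $s(F)\leq(m-1)(m-2)/2$. For $d\geq m$ there is no $L$ with
$s(L)\leq2s(F)/m$.

\rem{2} The bound in (1) is sharp, as $\Omega_{\PP^2}$ is unstable on every
line. The bound in (2) has to grow linearly with $c_1(E).H$. Indeed, twist
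the bundle of remark 1, for $d\gg0$, so that $c_1\in\{m-2,m-1\}$. Then it has
no sections on $\PP^2$, whereas its Euler characteristic on $C$ is positive.

\subsection{The Segre invariant of the restriction}

\begin{corollary}\label{segre}
Let $X$, $H$, $E$ and $\kappa$ be as in theorem \ref{main}. Let
$m\geq\kappa$, and let $C\in|mH|$ be general.
\begin{enumerate}
\item[(1)] We have $s(E|_C)\geq\min\{m\,s(E)/2,\ m^2/\kappa\}$.
\item[(2)] If $m\geq\kappa\,s(E)$, then
$m\,s(E)-2s(E)^2\leq s(E|_C)\leq m\,s(E)$. Equality holds on the right if $E$
has only finitely many saturated invertible subsheaves $L$ with
$s(L)\leq2s(E)$.
\item[(3)] If $E$ is stable, then $s(E|_C)\geq m-2$.
\end{enumerate}
\end{corollary}

\pf Let $F\subset E|_C$ satisfy $s(F)=s(E|_C)$. If $s(F)\leq m^2/\kappa$, the
theorem gives a subsheaf $L$ with $s(E)\leq s(L)\leq2s(F)/m$. This proves
(1).

The upper bound in (2) follows from (\ref{ind}). It shows that
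$s(F)\leq m^2/\kappa$, so $L$ exists and
$s(E)\leq s(L)\leq2s(E)\leq m/4$. The function $mb-2b^2$ increases for
$b\leq m/4$, which gives the lower bound. Under the finiteness assumption a
general $C$ avoids the relevant schemes $Z(L)$, so that
$s(F)=m\,s(L)\geq m\,s(E)$.

Assertion (3) follows from (2) if $s(E)=1$, and from (1) if $s(E)\geq2$.
\done

\rem{3} The bound $m-2$ is attained. Every point of $\PP^2$ is the zero
scheme of a subsheaf $L\subset\Omega_{\PP^2}$ with $s(L)=1$. If the point
lies on $C$, the induced subbundle has Segre degree $m-2$.

\end{document}
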